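\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bb}{\bullet}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lred}{\mathrm{lred}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\fp}{\mathrm{fp}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{A direct computation of the graded center of $D(G)^c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally pro-$p$ group without proper open centralizers, and let $D(G)$ be its derived category of smooth representations in characteristic $p$. Schneider and Sorensen computed the centers of $D(G)^c$, $D^b_\fp(G)$ and $D^b(G)$ modulo locally nilpotent elements. We give a short proof of their theorem which handles the three categories together and does not presuppose the Bernstein center. It rests on counting the orbits of a pro-$p$ group on a single coset.
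\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the Bernstein center of a $p$-adic reductive group is a large algebra of conjugation invariant distributions \cite{Ber84}. In characteristic $p$ such distributions are scarce, because a non-trivial finite orbit of a pro-$p$ group has total mass zero. The purpose of this note is to show that this remark leads quickly to the centers of several \emph{derived} categories of smooth representations.

The following assumptions are in force throughout.
\begin{itemize}
\item The coefficient field $k$ has characteristic $p>0$;
\item $G$ is a topological group with an open pro-$p$ subgroup, and $G$ has no proper open centralizers: an element which commutes with an open subgroup lies in the center $Z(G)$.
\end{itemize}
We write $\Mod(G)$ for the category of smooth representations of $G$ over $k$ and $D(G)$ for its unbounded derived category. Inside $D(G)$ we have the full subcategories $D(G)^c$ of compact objects, $D^b(G)$ of complexes with bounded cohomology, and $D^b_\fp(G)\subset D^b(G)$ of those with finitely presented cohomology. Put
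$$
\Lambda:=\widehat{k[Z(G)]}={\varprojlim}_{Z'}\, k[Z(G)/Z'],
$$
the limit being over the compact open subgroups $Z'\subset Z(G)$. This algebra acts naturally on smooth representations, hence termwise on complexes. It therefore maps to the degree zero part $Z^0(\T)$ of the graded center $Z^*(\T)$, for each of the above categories $\T$. We prove the following.

\begin{thm}\label{main}
The action of $\Lambda$ on complexes gives rise to isomorphisms of $k$-algebras as follows.
\begin{itemize}
\item[(1)] If $G$ is a $p$-adic Lie group, or more generally if $G$ has an open pro-$p$ subgroup of finite cohomological dimension, then
$$
\Lambda_\red \overset{\sim}{\longrightarrow} Z^0(D(G)^c)_\lred=Z^*(D(G)^c)_\lred.
$$
\item[(2)] $\Lambda_\red \overset{\sim}{\longrightarrow} Z^0(D^b_\fp(G))_\lred$.
\item[(3)] $\Lambda_\nil \overset{\sim}{\longrightarrow} Z^0(D^b(G))_\lred$.
\end{itemize}
\end{thm}

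The subscripts nil, red and lred stand for the quotients by the nilpotent, the topologically nilpotent and the locally nilpotent elements respectively.

Theorem \ref{main} is the main theorem of Schneider and Sorensen \cite[Thm.~1.2, Cor.~3.15]{SS26}, except that they assume $G$ to be a $p$-adic Lie group in (1) and $\Mod(G)$ to be locally coherent in (2). Their starting point is the isomorphism $\Lambda\simeq Z(\Mod(G))$ of Ardakov and Schneider \cite[Thm.~1.1]{AS23}. That isomorphism is obtained from the bi-equivariant endomorphisms of $C_c^\infty(G,k)$, a Mackey decomposition, and a description of the invariants in profinite permutation modules. To bring it to bear on (1) and (2), they prove an extension theorem for centers of subcategories of a Grothendieck category and compare the centers of several Serre and thick envelopes. For (1) they also need the description of $D(G)^c$ as a thick envelope from \cite{Sch15}.

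None of these results is used here. In Section \ref{general} we evaluate a central element $t$ on the permutation representations $k[G/N]$, and an orbit count shows that it acts on them as some $x\in\Lambda$. Every cohomology class of every complex comes from some $k[G/N]$, so $t-x$ is zero on cohomology and hence nilpotent on bounded complexes. This gives surjectivity in all three cases, and the kernels are read off in Sections \ref{compact} and \ref{bounded}. Beyond standard homological algebra we quote only Lazard's theorem, and only to know that $p$-adic Lie groups satisfy the more general hypothesis in (1). Section \ref{blocks} records a consequence for the blocks of $D(G)$. The supplementary results of \cite{SS26} on Hochschild cohomology and on square-zero kernels are not discussed.

The individual ideas have precedents. Counting orbits modulo $p$ and then passing to a limit of finite sets is the mechanism behind \cite[Prop.~2.1]{Ard04} and \cite[Sect.~5]{AS23}, which are the closest relatives of our Lemma \ref{count}; see also \cite{MS26} for centers of completed group algebras of general profinite groups. Dotto \cite{Dot21} studies a central element through the support of the Hecke operators it induces, by other methods. A nilpotence argument like Lemma \ref{ghost} is also used in \cite{SS26}. The simplification comes from three observations: the count can be made directly on a coset, where only fixed points matter; it needs $t$ only on the $k[G/N]$, so that $t$ never has to be extended to $\Mod(G)$; and the required finiteness properties of a compact object follow from the definition of compactness.

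\section{Some preliminary remarks}\label{prelim}

\subsection{Permutation representations}

We fix an open pro-$p$ subgroup $U\subset G$. The letters $N,N'$ always denote open normal subgroups of $U$; these form a neighborhood basis of $1$. Let $\X_N:=k[G/N]$, and let $e_N\in\X_N$ be the trivial coset. Evaluation at $e_N$ identifies $\Hom_{\Mod(G)}(\X_N,V)$ with $V^N$.

We have $\Lambda=\varprojlim_N\Lambda_N$ with $\Lambda_N:=k[Z(G)/Z(G)\cap N]$ discrete, and $x=(x_N)\in \Lambda$ acts on a smooth representation $V=\bigcup_N V^N$ by letting $x_N$ act on $V^N$. The map
\begin{equation}\label{emb}
\Lambda_N\longrightarrow \X_N,\qquad y\longmapsto ye_N,
\end{equation}
is injective, and its image is the span of the cosets which meet $Z(G)$. In particular $x$ annihilates $\X_N$ if and only if $x_N=0$. Note also that $x$ is topologically nilpotent if and only if every $x_N$ is nilpotent. In that case each vector of a smooth representation is killed by a power of $x$.

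\subsection{Centers and nilpotence}

Let $\T\subset D(G)$ be a full subcategory which is \emph{stable}, by which we only mean closed under the shifts $\Sigma^{\pm1}$. An element of $Z^r(\T)$ is a natural transformation $t:\mathrm{Id}_\T\rightarrow\Sigma^r$ with $t\Sigma=(-1)^r\Sigma t$. (If $\T$ is not essentially small we work in a larger universe.) We call $t$ \emph{locally nilpotent} if for each $V^\bb\in\T$ there is an $n$ with $(t^n)_{V^\bb}=0$. The algebra $Z^*(\T)=\bigoplus_r Z^r(\T)$ is graded-commutative, so these elements span a homogeneous ideal. The quotient is $Z^*(\T)_\lred$, and its degree zero part is $Z^0(\T)_\lred$.

The next statement is a form of the classical ghost lemma, cf.\ \cite{Kel65}.

\begin{lem}\label{ghost}
An endomorphism $f$ of an object $V^\bb\in D^b(G)$ is nilpotent if and only if $h^*(f)$ is nilpotent.
\end{lem}

\begin{proof}
Only the `if' part needs proof, and after replacing $f$ by a power we may assume $h^*(f)=0$. We show by induction that $f^n=0$ if $h^*(V^\bb)$ is concentrated in $n$ consecutive degrees. For $n=0$ the object is zero. For $n>0$ let $b$ be the largest of these degrees, and consider the functorial triangle
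$$
\tau_{<b}V^\bb\overset{\iota}{\longrightarrow}V^\bb\overset{q}{\longrightarrow}\Sigma^{-b}h^b(V^\bb)\longrightarrow.
$$
Since $h^b(f)=0$ we have $qf=0$, so $f=\iota g$ for some $g$. By induction $f^n=f^{n-1}\iota g=\iota(\tau_{<b}f)^{n-1}g=0$.
\end{proof}

\section{General results on centers of subcategories of $D(G)$}\label{general}

\subsection{Counting orbits on a coset}

The hypothesis on centralizers enters only through the following lemma.

\begin{lem}\label{count}
Let $t_N\in\End_{\Mod(G)}(\X_N)$ be given for all $N$, and suppose that $t_N\phi=\phi t_{N'}$ for every morphism $\phi:\X_{N'}\rightarrow\X_N$. Then there is a unique $x\in\Lambda$ which acts as $t_N$ on $\X_N$ for all $N$.
\end{lem}

\begin{proof}
Write $t_N(e_N)=\sum_{C\in G/N}\mu(C)\,C$ with $\mu(C)\in k$. Taking for $\phi$ the projection $\X_{N'}\rightarrow\X_N$, where $N'\subset N$, we get
\begin{equation}\label{add}
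\mu(C)=\sum_{C'\in C/N'}\mu(C')\qquad\text{for all $C\in G/N$.}
\end{equation}
For $u\in U$, right translation $C\mapsto Cu$ is an endomorphism of $\X_N$ which sends $e_N$ to $ue_N$. Taking this for $\phi$ gives $u\,t_N(e_N)=t_N(e_N)\,u$. In other words $\mu(uCu^{-1})=\mu(C)$.

We claim that a coset $C=gN$ with $\mu(C)\neq0$ meets $Z(G)$. The open pro-$p$ subgroup $P:=N\cap gNg^{-1}$ satisfies $PC=C=CP$. It therefore acts continuously by conjugation on $C$ and on each of the finite sets $C/N'$. The orbits in $C/N'$ have $p$-power cardinality, and $\mu$ is constant on each of them. As $k$ has characteristic $p$, only the fixed points contribute to (\ref{add}). Hence $(C/N')^P$ is non-empty for every $N'\subset N$, and so is the cofiltered limit of finite sets
$$
C^P={\varprojlim}_{N'}(C/N')^P.
$$
An element of $C^P$ commutes with the open subgroup $P$, so it is central. This proves the claim.

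By (\ref{emb}) we now have $t_N(e_N)=x_Ne_N$ for a unique $x_N\in\Lambda_N$, and by (\ref{add}) the $x_N$ define an element $x\in\Lambda$. It acts as $t_N$ because $e_N$ generates $\X_N$.
\end{proof}

\subsection{The action on cohomology}

In this subsection $\T\subset D(G)$ is any stable full subcategory which contains all the $\X_N$.

\begin{prop}\label{coh}
For every $t\in Z^0(\T)$ there is a unique $x\in\Lambda$ such that $h^*(t_{V^\bb})$ is multiplication by $x$ for all $V^\bb\in\T$.
\end{prop}

\begin{proof}
As $\Mod(G)$ is a full subcategory of $D(G)$, Lemma \ref{count} applies to the family $(t_{\X_N})_N$ and gives the only possible $x$. Since $t$ commutes with $\Sigma$ it is enough to consider $h^0$. A cocycle $v\in V^0$ is fixed by some $N$, so there is a morphism of complexes $\phi:\X_N\rightarrow V^\bb$ with $\phi(e_N)=v$. Apply $h^0$ to the identity $t_{V^\bb}\phi=\phi t_{\X_N}$ and evaluate at $e_N$. The result is $h^0(t_{V^\bb})[v]=[\phi(xe_N)]=x[v]$.
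\end{proof}

\begin{thm}\label{gen}
Suppose in addition that $\T\subset D^b(G)$. Then $\Lambda\rightarrow Z^0(\T)_\lred$ is surjective. Its kernel consists of those $x$ which act nilpotently on $h^*(V^\bb)$ for each $V^\bb\in\T$, and every such $x$ is topologically nilpotent.
\end{thm}

\begin{proof}
With $t$ and $x$ as in Proposition \ref{coh}, the difference $t-x$ is zero on cohomology, hence locally nilpotent by Lemma \ref{ghost}. The same lemma gives the description of the kernel. Finally, if $x$ acts nilpotently on each $\X_N$ then each $x_N$ is nilpotent.
\end{proof}

\section{The case of compact objects}\label{compact}

In this section we assume that $U$ has been chosen of finite cohomological dimension $d$. By Lazard's theorem every $p$-adic Lie group has such an open pro-$p$ subgroup; see \cite[V.2.5.8]{Laz65} and \cite{Ser65}. For each $N$ the functors $H^i(N,-)$ then vanish for $i>d$, and they commute with direct sums for all $i$ \cite[I.3.3, I.2.2]{Ser97}. Recall that coproducts in $D(G)$ are termwise direct sums, and that $V^\bb$ is compact if $\Hom_{D(G)}(V^\bb,-)$ preserves them.

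The first lemma is \cite[Lem.~4]{Sch15} in the Lie case. We recall the argument.

\begin{lem}\label{xn}
Every $\X_N$ is compact.
\end{lem}

\begin{proof}
Let $\Gamma=(-)^N$. Compact induction from $N$ and restriction to $N$ are adjoint exact functors, so
\begin{equation}\label{frob}
\Hom_{D(G)}(\X_N,V^\bb)=\Hom_{D(N)}(k,V^\bb)=h^0(R\Gamma(V^\bb)).
\end{equation}
Because $\Gamma$ has finite cohomological dimension, every complex over $\Mod(N)$ admits a quasi-isomorphism to a complex of $\Gamma$-acyclic objects, and $R\Gamma=\Gamma$ on all such complexes \cite[Cor.~I.5.3]{Har66}. A direct sum of $\Gamma$-acyclic objects is $\Gamma$-acyclic, and $\Gamma$ preserves direct sums. Therefore $R\Gamma$ preserves direct sums.
\end{proof}

Everything else we need comes from one device, familiar from the proof that compact complexes over a ring are perfect.

\begin{lem}\label{fin}
Let $V^\bb$ be compact, and let $f_n:V^\bb\rightarrow W_n^\bb$ be a family of morphisms of complexes such that each vector of each $V^i$ is killed by all but finitely many $f_n$. Then all but finitely many $f_n$ are zero in $D(G)$.
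\end{lem}

\begin{proof}
The $f_n$ are the components of a morphism of complexes $V^\bb\rightarrow\bigoplus_nW_n^\bb$. In $D(G)$ this morphism factors through a finite partial sum.
\end{proof}

\begin{lem}\label{props}
A compact object $V^\bb$ has the following properties.
\begin{itemize}
\item[(a)] It lies in $D^b(G)$;
\item[(b)] Every topologically nilpotent $x\in\Lambda$ is nilpotent in $\End_{D(G)}(V^\bb)$;
\item[(c)] $\Hom_{D(G)}(V^\bb,\Sigma^mV^\bb)=0$ for $|m|$ large.
\end{itemize}
\end{lem}

\begin{proof}
For (a) apply Lemma \ref{fin} to the projections $f_n:V^\bb\rightarrow\Sigma^{-n}\operatorname{coker}(V^{n-1}\rightarrow V^n)$, $n\in\Z$, and note that $h^n(f_n)$ is injective. For (b) apply it to the maps $x^n:V^\bb\rightarrow V^\bb$, $n\geq0$.

For (c), call a representation \emph{standard} if it is a direct sum of various $\X_N$. Every smooth representation is a quotient of a standard one. By (a) we may therefore assume that $V^\bb$ is a bounded above complex of standard representations. Let $V^{\geq -n}$ be the subcomplex formed by the terms of degree $\geq-n$. Lemma \ref{fin} applies to the projections $V^\bb\rightarrow V^\bb/V^{\geq-n}$, $n\geq0$, so one of them is zero in $D(G)$. Then $V^\bb$ is a direct summand, in $D(G)$, of the finite complex $V^{\geq-n}$. If $A=\bigoplus_j\X_{N_j}$ and $B$ are two terms of this complex, (\ref{frob}) shows that $\Hom_{D(G)}(A,\Sigma^iB)=\prod_jH^i(N_j,B)$ vanishes unless $0\leq i\leq d$. Filtering both arguments by degree gives the vanishing in (c) for $V^{\geq-n}$, and hence for its summand $V^\bb$.
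\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemmas \ref{xn} and \ref{props}(a), Theorem \ref{gen} applies to $\T=D(G)^c$. Thus $\Lambda\rightarrow Z^0(D(G)^c)_\lred$ is surjective and its kernel consists of topologically nilpotent elements. The kernel contains all of them by Lemma \ref{props}(b). Finally, if $t\in Z^r(D(G)^c)$ with $r\neq0$, then $(t^n)_{V^\bb}:V^\bb\rightarrow\Sigma^{nr}V^\bb$ is zero for large $n$ by Lemma \ref{props}(c). So $Z^*(D(G)^c)_\lred$ is concentrated in degree zero.
\end{proof}

\section{The bounded variants}\label{bounded}

Now $U$ is again an arbitrary open pro-$p$ subgroup. A representation $V$ is finitely presented precisely when $\Hom_{\Mod(G)}(V,-)$ commutes with filtered colimits, and it is then finitely generated \cite[Prop.~V.3.4]{Ste75}. Each $\X_N$ is finitely presented: smooth vectors have finite $N$-orbits, so $(-)^N$ commutes with filtered colimits.

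\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Theorem \ref{gen} applies to both $D^b_\fp(G)$ and $D^b(G)$, so only the kernels remain to be identified.

If $V^\bb\in D^b_\fp(G)$ then $h^*(V^\bb)$ is a finitely generated representation. Given a topologically nilpotent $x$, some power of $x$ kills a finite set of generators, and hence kills $h^*(V^\bb)$. This proves (2).

The category $D^b(G)$ contains $\bigoplus_N\X_N$, on which $\Lambda$ acts faithfully. So an element of the kernel is nilpotent. The converse is clear, and (3) follows.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rems}
Some of the results appear in a different form in the body of \cite{SS26}. These forms follow as well.
\begin{itemize}
\item[(i)] One may replace $\Lambda_\red$ by $k[Z(G)/Z(G)\cap U]_\red$, as observed in \cite[Lem.~3.6]{SS26}. Indeed $\Lambda\rightarrow\Lambda_U$ is onto, and the kernel of $\Lambda_N\rightarrow\Lambda_U$ is generated by the nilpotent elements $c-1$ with $c\in Z(G)\cap U$. So $x$ is topologically nilpotent if and only if $x_U$ is nilpotent.
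\item[(ii)] When $\Mod(G)$ is locally coherent, \cite[Cor.~8.3]{SS26} states (2) for the bounded derived category of the abelian category $\Mod(G)^\fp$. Our proof of (2) uses only truncations and morphisms of complexes out of the $\X_N$, so it applies word for word in that category.
\item[(iii)] Let $\T$ be the thick subcategory of $D(G)$ generated by $\X_U$. It lies in $D^b(G)$, and it contains every $\X_N$ because $k[U/N]$ is an iterated extension of trivial representations of $U$. The bounded complexes on whose cohomology a given $x$ is nilpotent form a thick subcategory, which contains $\X_U$ if $x$ is topologically nilpotent. So Theorem \ref{gen} gives $\Lambda_\red\simeq Z^0(\T)_\lred$, which is \cite[Thm.~3.14]{SS26}.
\end{itemize}
\end{rems}

\section{An application to blocks}\label{blocks}

In \cite[Sect.~5]{SS26}, part (1) of the theorem is used to find the indecomposable factors of $D(G)$ for a $p$-adic Lie group with topologically finitely generated center. Since Proposition \ref{coh} requires no boundedness, it reduces this question to one about $\Lambda$ under our standing assumptions alone.

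\begin{cor}
Every idempotent of $Z^0(D(G))$ is given by a unique idempotent of $\Lambda$. Consequently every decomposition of $D(G)$ as a product of two triangulated categories is cut out by an idempotent of $\Lambda$.
\end{cor}

\begin{proof}
Let $t\in Z^0(D(G))$ be idempotent, and let $x\in\Lambda$ be as in Proposition \ref{coh}. By the uniqueness there, $x^2=x$, and no other element of $\Lambda$ can act as $t$. Let $f$ be either of the idempotents $t(1-x)$ and $x(1-t)$. It is zero on cohomology, so the idempotent $1-f$ is an isomorphism on every object, which forces $f=0$. Hence $t=tx=x$. For the last assertion, take $t$ to be the projection onto one of the two factors.
\end{proof}

\begin{thebibliography}{Ard04}

\bibitem[Ard04]{Ard04} K. Ardakov, \emph{The centre of completed group algebras of pro-$p$ groups}. Doc. Math. 9 (2004), 599--606.

\bibitem[AS23]{AS23} K. Ardakov and P. Schneider, \emph{The Bernstein center in natural characteristic}. Proc. Steklov Inst. Math. 320 (2023); arXiv:2105.06128.

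\bibitem[Ber84]{Ber84} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne). In: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.

\bibitem[Dot21]{Dot21} A. Dotto, \emph{Mod $p$ Bernstein centres of $p$-adic groups}. arXiv:2105.09367.

\bibitem[Har66]{Har66} R. Hartshorne, \emph{Residues and duality}. Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Kel65]{Kel65} G. M. Kelly, \emph{Chain maps inducing zero homology maps}. Proc. Cambridge Philos. Soc. 61 (1965), 847--854.

\bibitem[Laz65]{Laz65} M. Lazard, \emph{Groupes analytiques $p$-adiques}. Publ. Math. IH\'ES 26 (1965).

\bibitem[MS26]{MS26} J. W. MacQuarrie and P. Symonds, \emph{Blocks of profinite group algebras and the extended Brauer correspondence}. arXiv:2611.29667.

\bibitem[Sch15]{Sch15} P. Schneider, \emph{Smooth representations and Hecke modules in characteristic $p$}. Pacific J. Math. 279 (2015), 447--464.

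\bibitem[SS26]{SS26} P. Schneider and C. Sorensen, \emph{On the graded center of $D(G)^c$}. arXiv:2608.23427.

\bibitem[Ser65]{Ser65} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}. Topology 3 (1965), 413--420.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois cohomology}. Springer, 1997.

\bibitem[Ste75]{Ste75} B. Stenstr\"om, \emph{Rings of quotients}. Grundlehren Math. Wiss. 217, Springer, 1975.

\end{thebibliography}

\end{document}
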